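\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

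\begin{document}

\title[A maximum principle and exact sequences]{A maximum principle for module categories and exact sequences of tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Etingof and Gelaki proved that an exact sequence of finite tensor categories with respect to a module category can be defined equivalently by normality, by Frobenius-Perron dimensions, or by Tambara tensor products. We give a short proof of this theorem. It rests on a maximum principle for the Frobenius-Perron dimension of the values of a left exact functor, which replaces the study of projective and regular objects under surjective functors. We also deduce their theorems on semisimplicity of extensions and on duality.
\end{abstract}

\maketitle

\section{Introduction}

Exact sequences of tensor categories were introduced by Brugui\`eres and Natale \cite{BN}, on the model of the comodule categories in an exact sequence of Hopf algebras. The first term of such a sequence always has a fiber functor. For finite tensor categories, Etingof and Gelaki \cite{EG} lifted this restriction by putting a module category in place of the fiber functor. They consider sequences
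\begin{equation}\label{seq}
\A\xrightarrow{\iota}\B\xrightarrow{F}\C\boxtimes\End(\M),
\end{equation}
where $\iota$ is the inclusion of a tensor subcategory, $\M$ is an indecomposable exact $\A$-module category, and $F$ is an exact monoidal functor extending the action of $\A$ on $\M$. Their main result (\cite[Theorems 3.4 and 3.6]{EG})\footnote{Statements in cited articles are numbered as in the arXiv versions.} is the equivalence of four conditions:

(i) $F$ is surjective and normal, with kernel $\A$.

(ii) $F$ is surjective, and $\FPdim(\B)=\FPdim(\A)\FPdim(\C)$.

(iii) The natural functor $\B\boxtimes_\A\M\to\C\boxtimes\M$ is an equivalence.

(iv) The natural functor $\Fun_\A(\M,\B)\to\Fun(\M,\C)$ is an equivalence.

The difficulty lies in the nonsemisimple case. The proof in \cite{EG}, which is the only one we know of, first shows that a surjective $F$ preserves projective objects. This extends \cite[Theorem 2.5]{EO}, a categorical form of the Nichols-Zoeller theorem, and is done by splitting off projective summands and comparing Perron eigenvalues. The proof then computes the image of the regular object of $\B$, reduces normality to indecomposable projectives, and keeps track of the summands of their images.

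Our aim is to give a proof in which none of these steps occurs. The idea is as follows. Let $d$ be a dimension function on a module category, and consider the ratio
$$
\FPdim\iHom(M,N)/d(N)
$$
as a function of $N$. It does not change when $N$ is replaced by $X\otimes N$. Since $\iHom(M,?)$ is left exact, the ratio has a maximum, and the property of attaining it passes to nonzero subquotients. So if every nonzero object generates the module category, the ratio is constant. This shows at once that the module category is exact and computes the dimensions of its internal Homs. After that, each of (i)--(iii) translates directly into one statement: every nonzero object generates $\C\boxtimes\M$ over $\B$, and the internal Homs between objects of $\M$ lie in $\A$. Condition (iv) is the mirror image of (iii).

Several ingredients come from earlier work. The device of maximizing a normalized rank goes back to Skryabin's proof of projectivity of Hopf modules \cite{Sk}. A related Frobenius-Perron criterion for exactness, in terms of projective summands, is given by Coulembier and Heng \cite[Section 3]{CH}. For $\M=\Vect$, normality is expressed through an adjoint functor in \cite[Proposition 2.5]{BN}. For $\B=\A$ and $\C=\Vect$, the right adjoint of $F$ was described by internal Homs, and shown to be exact and faithful, by Shimizu \cite[Section 3]{Sh}. The dimension formula in Lemma \ref{ratio} is \cite[Theorem 2.11(iv)]{EG}, with a different proof. The comparison of two internal End algebras in Subsection \ref{tambara} follows \cite{EG}, where it is credited to Ostrik in the semisimple case.

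Section 2 contains the maximum principle and its consequences for module categories and surjective functors. In Section 3 we prove the equivalence of (i)--(iv) and deduce that an extension of fusion categories is fusion. Section 4 treats duality.

\begin{remark}
No result of \cite{EG} is used below, and neither is \cite[Theorem 2.5]{EO} or any other theorem on preservation of projectivity. The proof of the main theorem uses only textbook facts, which we state as we need them.
\end{remark}

\section{Preliminaries}

\subsection{Conventions and standard facts}
The ground field $k$ is algebraically closed, of any characteristic. Abelian categories are finite and $k$-linear, and functors are $k$-linear. Actions of tensor categories are exact in each variable. The symbols $\Fun$ and $\End$ denote categories of right exact functors, and $P(S)$ is the projective cover of $S$. Tensor subcategories are full and closed under subquotients (see Corollary \ref{full}). An exact functor is \emph{surjective} if every object of its target is a subquotient of one of its values.

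Let $\B$ be a finite tensor category and $\LL$ a left $\B$-module category. For an algebra $A$ in $\B$, let $\B_A$ be the category of right $A$-modules in $\B$. We use the following facts.

(S1) The map $\FPdim:\Gr(\B)\to\mathbb R$ is a ring homomorphism, positive on nonzero objects and compatible with passage to tensor subcategories. There is an element $r_\B\in\Gr(\B)\otimes\mathbb R$ with positive coefficients such that $Xr_\B=r_\B X=\FPdim(X)r_\B$ for all $X$ (\cite[3.3]{EGNO}).

(S2) The internal Hom, defined by
$$
\Hom(X,\iHom_\B(M,N))=\Hom(X\otimes M,N),
$$
is left exact in $N$, and $\iHom_\B(M,X\otimes N)\cong X\otimes\iHom_\B(M,N)$ (\cite[7.9]{EGNO}).

(S3) Suppose that $\LL$ is indecomposable and \emph{exact}, the latter meaning that $P\otimes L$ is projective whenever $P\in\B$ is projective. Let $0\ne M\in\LL$ and $A=\iHom_\B(M,M)$. Then $V\mapsto V\otimes_AM$ is an equivalence of module categories $\B_A\to\LL$ (Ostrik's theorem, \cite[7.10]{EGNO}). In particular, every object of $\LL$ is a quotient of some $X\otimes M$.

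(S4) If $A$ is an algebra in a tensor subcategory $\A\subseteq\B$, then the tensor product of $\B$ identifies the Tambara product $\B\boxtimes_\A\A_A$ with $\B_A$ (\cite{DSS}).

A real function on the objects of an abelian category is \emph{additive} if it factors through a homomorphism on the Grothendieck group. A \emph{dimension function} on $\LL$ is an additive function $d$, positive on nonzero objects, such that $d(X\otimes L)=\FPdim(X)d(L)$. By (S1), one example is $d(L)={\rm length}(r_\B L)$. We put
$$
d(\LL):=\sum_{S\text{ simple}}d(S)\,d(P(S)).
$$
For $\LL=\B$ and $d=\FPdim$, this is the definition of $\FPdim(\B)$.

\subsection{A maximum principle}

\begin{lemma}\label{max}
Let $\K$ be an abelian category with an additive function $e$. Let $G:\K\to\B$ be a left exact functor such that $\FPdim G(S)\le e(S)$ for all simple $S$. Then the class of objects $K$ with $\FPdim G(K)=e(K)$ is closed under subquotients.
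\end{lemma}

\begin{proof}
Put $\delta(K)=e(K)-\FPdim G(K)$. By left exactness,
$$
\delta(K)\ge\delta(K')+\delta(K/K')\quad\text{for } K'\subseteq K.
$$
Hence $\delta\ge0$ by induction on length, and then $\delta(K)=0$ forces $\delta(K')=\delta(K/K')=0$.
\end{proof}

\subsection{Transitive module categories}
For $L,L'\in\LL$, write $L\preceq L'$ if $L$ is a subquotient of $X\otimes L'$ for some $X\in\B$. This relation is a preorder. We call $\LL\neq0$ \emph{transitive} if $L\preceq L'$ for all $L$ and all $L'\ne0$.

\begin{theorem}\label{trans}
A $\B$-module category $\LL$ is transitive if and only if it is indecomposable and exact. In this case, for any dimension function $d$ and all $M,N\in\LL$,
\begin{equation}\label{dim}
\FPdim\iHom_\B(M,N)=\frac{\FPdim(\B)}{d(\LL)}\,d(M)\,d(N).
\end{equation}
\end{theorem}

\begin{proof}
The ``if'' part is contained in (S3). Let $\LL$ be transitive; clearly it is then indecomposable. Fix $M$ and put $G=\iHom_\B(M,?)$. Let $c$ be the maximum of $\FPdim G(S)/d(S)$ over the simple objects $S$, attained at $S_0$. By (S2), the equality
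$$
\FPdim G(N)=c\,d(N)
$$
holds for all $N=X\otimes S_0$. By Lemma \ref{max} and transitivity, it holds for all $N$. Thus $\FPdim\circ\, G$ is additive, so the left exact functor $G$ is exact. Consequently $\Hom(P\otimes M,?)=\Hom(P,G(?))$ is exact for projective $P$, and $\LL$ is exact.

To find $c$, let $X_i$ be the simple objects of $\B$. The number $[G(S):X_i]=\dim\Hom(P(X_i)\otimes M,S)$ is the multiplicity of $P(S)$ in the projective object $P(X_i)\otimes M$. Hence
\begin{align*}
c\,d(\LL)&=\sum_S\FPdim G(S)\,d(P(S))\\
&=\sum_i\FPdim(X_i)\,d(P(X_i)\otimes M)=\FPdim(\B)\,d(M).\qedhere
\end{align*}
\end{proof}

\begin{remark}
Although we do not need it, Theorem \ref{trans} also recovers, over our field $k$, the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that $\B_A$ is exact for a simple algebra $A$. Indeed, for $0\ne N\in\B_A$, the action gives a morphism $A\to{}^*N\otimes N$ of unital algebras and of right $A$-modules. It is injective because $A$ is simple. So $V\preceq A\preceq N$ for all $V\in\B_A$.
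\end{remark}

\subsection{The category $\C\boxtimes\End(\M)$}\label{setup}
From now on, $\A\subseteq\B$ and $\C$ are finite tensor categories, $\M$ is an indecomposable exact $\A$-module category, and
$$
\LL:=\C\boxtimes\M,\qquad \E:=\C\boxtimes\End(\M).
$$
Using $\one\boxtimes{?}$, we regard $\M$ and $\End(\M)$ as full subcategories of $\LL$ and $\E$; they are closed under subquotients. We fix an exact monoidal functor $F:\B\to\E$ whose restriction to $\A$ is the action functor $\A\to\End(\M)$.

Through $F$, the category $\B$ acts on $\N\boxtimes\M$ for every $\C$-module category $\N$.\footnote{This action is right exact in each variable by construction, and left exact because $\Hom(K',X\otimes K)=\Hom(X^*\otimes K',K)$.} In particular, it acts on $\LL$, commuting with the right action of $\C$. Since $\LL$ has a dimension function, $F$ kills no nonzero object.

We identify $\E$ with $\Fun(\M,\LL)$, so that $F(X)(M)=X\otimes M$. Concretely, write $\M$ and $\LL$ as the categories of finite dimensional left modules over finite dimensional algebras $D$ and $D'$. Then $\E$ is the category of $(D',D)$-bimodules, and $T(M)=T\otimes_DM$. Let $R\in\M$ be the free $D$-module of rank one, so that $T(R)$ is $T$ with its right action forgotten. For $L\in\LL$ and $M\in\M$, denote the bimodule $\Hom_k(M,L)$ by $L\boxtimes M^\vee$. The simple objects of $\E$ are the $L\boxtimes M^\vee$ with $L,M$ simple. The right action of $D$ on any $T\in\E$ gives morphisms
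\begin{equation}\label{gen}
T(R)\otimes_kD\twoheadrightarrow T\hookrightarrow T(R)\boxtimes R^\vee,
\end{equation}
and the outer terms lie in $\End(\M)$ if $T$ does. Finally, the tensor-Hom adjunction gives, naturally in $X\in\B$,
\begin{align}
\Hom(F(X),L\boxtimes M^\vee)&=\Hom(X\otimes M,L)\notag\\
&=\Hom(X,\iHom_\B(M,L)),\label{adj1}\\
\Hom(L\otimes_kD,F(X))&=\Hom(L,X\otimes R)=\Hom(X^*\otimes L,R)\notag\\
&=\Hom({}^*\iHom_\B(L,R),X).\label{adj2}
\end{align}

\subsection{Surjectivity and transitivity}

\begin{proposition}\label{surj}
(i) If $F$ is surjective, then $\N\boxtimes\M$ is transitive over $\B$ for every transitive $\C$-module category $\N$. In particular, $\LL$ is transitive.

(ii) If $\LL$ is transitive over $\B$, then every object of $\E$ is a quotient of some $F(X)$. In particular, $F$ is surjective.
\end{proposition}

\begin{proof}
(i) Let $K,K'\in\N\boxtimes\M$ with $K'\ne0$. Choose a simple subobject $N\boxtimes M$ of $K'$, an epimorphism $N'\boxtimes R\to K$, and $Y\in\C$ such that $N'$ is a subquotient of $Y\otimes N$. Then
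$$
K\preceq (Y\otimes N)\boxtimes R\preceq N\boxtimes R\preceq N\boxtimes M\preceq K'.
$$
The second step holds because $Y\boxtimes\id_\M$ is a subquotient of some $F(X)$, and the functor $T\mapsto T\otimes(N\boxtimes R)$ is exact on $\E$, as $R$ is projective. The third holds because $\M$ is transitive over $\A$.

(ii) Let $G$ be the right adjoint of $F$. By \eqref{adj1}, $G(L\boxtimes M^\vee)=\iHom_\B(M,L)$. So by \eqref{dim}, there is an additive function $e$ on $\E$, positive on nonzero objects, which agrees with $\FPdim\circ\, G$ on all objects $L\boxtimes M^\vee$. These include the simple objects, and every object embeds in one of them by \eqref{gen}. By Lemma \ref{max}, $\FPdim\circ\, G=e$ everywhere. Now let $T'\subseteq T$ be the image of the counit $FG(T)\to T$. Then $G(T')=G(T)$, so $e(T')=e(T)$, and $T'=T$.
\end{proof}

The next corollary is needed only in Section 4. It also shows that it makes no difference if $\iota$ in \eqref{seq} is merely assumed to be fully faithful. The argument is that of \cite[Lemma 2.6]{BN}.

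\begin{corollary}\label{full}
The essential image of a fully faithful tensor functor $J$ between finite tensor categories is closed under subquotients.
\end{corollary}

\begin{proof}
Replace the target by the tensor subcategory of subquotients of values of $J$. By Proposition \ref{surj} with $\A=\M=\Vect$, each of its objects is a quotient of some $J(X)$, and by duality a subobject of some $J(X')$. It is therefore the image of a morphism $J(f)$, that is, $J({\rm Im}\,f)$.
\end{proof}

\section{Exact sequences}

\subsection{The definition}
We keep the setting of Subsection \ref{setup}. Let $\Ker(F)$ be the full subcategory of those $X\in\B$ for which $F(X)\in\End(\M)$. Normality of $F$ has two forms:

(N1) Every $X\in\B$ has a subobject which $F$ takes to the largest subobject of $F(X)$ lying in $\End(\M)$.

(N2) Every $X\in\B$ has a quotient which $F$ takes to the largest quotient of $F(X)$ lying in $\End(\M)$.

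\begin{definition}[{\cite[Definition 3.1]{EG}}]
The sequence \eqref{seq} is \emph{exact with respect to $\M$} if $F$ is surjective, $\Ker(F)=\A$, and (N1) or (N2) holds.
\end{definition}

Theorem \ref{main1} shows in particular that the two forms give the same notion.

\subsection{Exactness via Frobenius-Perron dimensions}
Put
$$
\alpha:=\frac{\FPdim(\B)}{\FPdim(\A)\FPdim(\C)}.
$$
For $M,N\in\M$ we have two internal Homs: $\iHom_\A(M,N)$, computed in $\M$, and $\iHom_\B(M,N)$, computed in $\LL$. They define the same functor on $\A$, so the first is the largest subobject of the second that lies in $\A$.

\begin{lemma}\label{ratio}
Let $F$ be surjective, and let $M,N\in\M$ be nonzero. Then
$$
\FPdim\iHom_\B(M,N)=\alpha\FPdim\iHom_\A(M,N)>0.
$$
Hence $\iHom_\B(M,N)\in\A$ if and only if $\alpha=1$.
\end{lemma}

\begin{proof}
Put $d(L)={\rm length}(r_\B Lr_\C)$. By (S1), this is a dimension function on $\LL$ over $\B$, it restricts to one on $\M$ over $\A$, and $d(Y\boxtimes M')=\FPdim(Y)d(M')$ for $Y\in\C$, $M'\in\M$. The simple objects of $\LL$ are the products $Y\boxtimes S$ of simple objects, and their projective covers are $P(Y)\boxtimes P(S)$. Thus $d(\LL)=\FPdim(\C)d(\M)$. Now apply \eqref{dim} to $\M$ and to $\LL$, which is transitive by Proposition \ref{surj}(i), and divide.
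\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{EG}}]\label{main1}
For a surjective $F$, the following are equivalent:

(i) $\FPdim(\B)=\FPdim(\A)\FPdim(\C)$.

(ii) $\Ker(F)=\A$ and {\rm(N2)} holds.

(iii) $\Ker(F)=\A$ and {\rm(N1)} holds.
\end{theorem}

\begin{proof}
Let $\overline X$ be the largest quotient of $X\in\B$ lying in $\A$. Condition (ii) is equivalent to:
\begin{itemize}
\item[$(*)$] for all $X$, the largest quotient of $F(X)$ in $\End(\M)$ is $F(\overline X)$.
\end{itemize}
Indeed, under (ii) the quotient provided by (N2) lies in $\A$, so it is a quotient of $\overline X$; as $F(\overline X)\in\End(\M)$, this gives $(*)$. Conversely, $(*)$ contains (N2), and for $X\in\Ker(F)$ it says that $F$ kills the kernel of $X\to\overline X$, whence $X=\overline X\in\A$.

By \eqref{gen}, $(*)$ means that every morphism $F(X)\to N\boxtimes R^\vee$, with $X\in\B$ and $N\in\M$, factors through $F(\overline X)$. By \eqref{adj1}, this means that every morphism $X\to\iHom_\B(R,N)$ factors through $\overline X$, that is, $\iHom_\B(R,N)\in\A$ for all $N\in\M$. By Lemma \ref{ratio}, this is (i).

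For (iii), reverse the arrows: use the largest subobject of $X$ in $\A$, the objects $N\otimes_kD$, and \eqref{adj2}. We find that (iii) holds if and only if ${}^*\iHom_\B(N,R)\in\A$ for all $N\in\M$. Since $\A$ is closed under duals, this is again (i).
\end{proof}

\subsection{Exactness via Tambara tensor products}\label{tambara}
Let $\M^\vee:=\Fun(\M,\Vect)$, the category of right $D$-modules. It is anti-equivalent to $\M$ by $N\mapsto N^\vee:=\Hom(?,N)^*$. Composition makes it a right $\End(\M)$-module category, and $N^\vee\otimes X=({}^*X\otimes N)^\vee$ for $X\in\A$. For a left $\A$-module category $\K$ we have the standard equivalence\footnote{For $\K=\A$ it takes the functor $?\otimes N$ to its right adjoint. This is an equivalence because module functors between exact module categories are exact. In general, $\Fun_\A(\M,\A)\boxtimes_\A\K$ and $\Fun_\A(\M,\K)$ are both the category of left $A$-modules in $\K$, where $\M=\A_A$. See \cite[7.6, 7.11]{EGNO} and \cite{DSS}.}
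\begin{equation}\label{fun}
\M^\vee\boxtimes_\A\K\cong\Fun_\A(\M,\K),\qquad N^\vee\boxtimes K\mapsto\iHom_\A(N,?)\otimes K,
\end{equation}
which is natural in $\K$. The two natural functors of the introduction are
\begin{gather*}
\Phi_*:\ \B\boxtimes_\A\M\xrightarrow{F\boxtimes_\A\id}\E\boxtimes_\A\M\to\C\boxtimes\M,\\
\Phi^*:\ \Fun_\A(\M,\B)\xrightarrow{F\circ ?}\Fun_\A(\M,\E)\cong\M^\vee\boxtimes_\A\E\to\C\boxtimes\M^\vee.
\end{gather*}
Here $\C\boxtimes\M^\vee=\Fun(\M,\C)$, and the last arrows come from the actions of $\End(\M)$ on $\M$ and $\M^\vee$. Thus $\Phi_*(X\boxtimes M)=X\otimes M$.

\begin{remark}
In the statement of \cite[Theorem 3.6]{EG}, the last arrows are written in terms of the action of the dual category $\A_\M^*$. They have to be understood as above, which is how the proof there treats $\Phi_*$. Read literally, for $\A=\B={\rm Rep}(\Gamma)$ with $\Gamma$ a finite group and $\C=\M=\Vect$, those formulas would give the functor $k\mapsto k^{|\Gamma|}$ on $\Vect$.
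\end{remark}

\begin{theorem}[{\cite[Theorem 3.6]{EG}}]\label{main2}
The following are equivalent:

(i) The sequence \eqref{seq} is exact with respect to $\M$.

(ii) $\Phi_*$ is an equivalence.

(iii) $\Phi^*$ is an equivalence.
\end{theorem}

\begin{proof}
By Theorem \ref{main1}, (i) says that $F$ is surjective and $\alpha=1$. Fix a simple $M\in\M$, and consider the algebra $A'=\iHom_\B(M,M)$ and its subalgebra $A=\iHom_\A(M,M)$. By (S3) and (S4), we have $\B\boxtimes_\A\M=\B_A$, and $\Phi_*$ is the $\B$-module functor $V\mapsto V\otimes_AM$.

Assume (i). Then $\LL$ is indecomposable and exact by Proposition \ref{surj}(i) and Theorem \ref{trans}, and $A=A'$ by Lemma \ref{ratio}. So $\Phi_*$ is an equivalence by (S3).

Assume (ii). Every $V\in\B_A$ is a quotient of $V\otimes A$, so every $L\in\LL$ admits an epimorphism $X\otimes M\to L$. If $L\ne0$, the adjoint morphism $M\to{}^*X\otimes L$ is nonzero, hence injective. Thus $L\preceq M\preceq L$ for all $L\neq0$. So $\LL$ is transitive, and $F$ is surjective by Proposition \ref{surj}(ii). Moreover, $\Phi_*(A)=M$, so $A'$ is isomorphic to the internal End of $A$ in $\B_A$, which is $A\in\A$. By Lemma \ref{ratio}, $\alpha=1$.

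Finally, reverse all tensor products. Then $F$ becomes a functor
$$
\B^{\op}\to\C^{\op}\boxtimes\End(\M^\vee)
$$
extending the action of $\A^{\op}$ on $\M^\vee$. This action is transitive, since an anti-equivalence preserves subquotients. So we are again in the setting of Subsection \ref{setup}, and \eqref{fun} identifies the new $\Phi_*$ with $\Phi^*$. Neither $\alpha$ nor the surjectivity of $F$ has changed. Hence (i) is equivalent to (iii).
\end{proof}

This completes the proof of the main theorem.

\subsection{Extensions of fusion categories}

\begin{corollary}[{\cite[Theorem 3.8]{EG}}]
If \eqref{seq} is exact with respect to $\M$, and $\A$ and $\C$ are semisimple, then $\B$ is semisimple.
\end{corollary}

\begin{proof}
Here $\M$ and $\LL$ are semisimple. With $M$ and $A'$ as above, the functor $\Hom(?,A')=\Hom(?\otimes M,M)$ is therefore exact, so $A'$ is injective in $\B$. Since $A'$ is a nonzero algebra in the semisimple category $\A$, it has $\one$ as a direct summand. Thus $\one$ is injective in $\B$, and so is every $X=X\otimes\one$.
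\end{proof}

\section{Dualization}

In this section we also use Morita theory (\cite[Section 3]{EO}, in particular Theorem 3.31 and Corollary 3.43 there), in the following form. Let $\K$ be an indecomposable exact $\B$-module category. Then $\B_\K^*:=\Fun_\B(\K,\K)$ is a finite tensor category with $\FPdim(\B_\K^*)=\FPdim(\B)$. For every indecomposable exact $\B$-module category $\K'$, the $\B_\K^*$-module category $\Fun_\B(\K',\K)$ is indecomposable and exact. In particular, so is $\K$, and the action functor $\B\to(\B_\K^*)_\K^*$ is an equivalence.

Suppose that \eqref{seq} is exact with respect to $\M$, and let $\N$ be an indecomposable exact $\C$-module category. By Proposition \ref{surj}(i) and Theorem \ref{trans}, $\K:=\N\boxtimes\M$ is indecomposable and exact over $\B$. The \emph{dual sequence} is
\begin{equation}\label{dual}
\C_\N^*\xrightarrow{F^*}\B_\K^*\xrightarrow{\iota^*}\Fun_\A(\K,\K)=\A_\M^*\boxtimes\End(\N),
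\end{equation}
where $F^*(H)=H\boxtimes\id_\M$ and $\iota^*$ is the forgetful functor. Both functors are exact and monoidal, and their composite is the action of $\C_\N^*$ on $\N$.

\begin{theorem}[{\cite[Theorem 4.1]{EG}}]
The sequence \eqref{dual} is exact with respect to $\N$, and its dual with respect to $\K$ is \eqref{seq}.
\end{theorem}

\begin{proof}
We first check, as in \cite{EG}, that the faithful functor $F^*$ is full. Write a morphism $F^*(H_1)\to F^*(H_2)$ as $\sum_j\psi_j\boxtimes z_j$, where the $\psi_j:H_1\to H_2$ are linearly independent natural transformations and the $z_j$ are central in $D$. It commutes with the action of each $F(X)$, hence with that of all of $\E$, by Proposition \ref{surj}(ii). Commuting with the bimodule $D\otimes_kD$ forces the $z_j$ to be scalars. So the morphism is $\psi\boxtimes\id$, and commuting with $\C$ makes $\psi$ a morphism in $\C_\N^*$. By Corollary \ref{full}, the sequence \eqref{dual} therefore fits the setting of Subsection \ref{setup}.

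The role of $\LL$ is now played by the $\B_\K^*$-module category
$$
\A_\M^*\boxtimes\N=\Fun_\A(\M,\K)=\Fun_\B(\B\boxtimes_\A\M,\K)\cong\Fun_\B(\LL,\K),
$$
where the last step is Theorem \ref{main2}. By Morita theory it is indecomposable and exact, so $\iota^*$ is surjective by Proposition \ref{surj}(ii). Passing to dual categories does not change $\alpha$, so \eqref{dual} is exact by Theorem \ref{main1}.

Under the identifications of $\A,\B,\C$ with their double duals, each functor in the dual of \eqref{dual} sends an object to its action on $\K$. These functors are therefore $\iota$ and $F$.
\end{proof}

\end{document}
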